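\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbf T}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\new}{\mathrm{new}}
\newcommand{\old}{\mathrm{old}}
\DeclareMathOperator{\fil}{fil}

\title{On the conjectures of Calegari and Stein for Hecke algebras of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the module of congruences between the two Atkin--Lehner eigenspaces of newforms of level $p$ and weight $k\le p+1$. Its length is the number that Calegari and Stein conjectured to be the $p$-adic valuation of the index of the Hecke algebra in its normalisation. We deduce the exact sequences that they conjectured between weights $k-2$ and $k$, including their main conjecture in weight $4$. We also show that their formula for the index is a lower bound that can be strict, and that their conjecture on the normality of the two Atkin--Lehner quotients fails for $p=67$ and $k=54$.
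\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $p\ge5$ be a prime, $k=2m$ an even integer with $2\le k\le p+1$, and $\T$ the $\Z_p$-algebra generated by the Hecke operators, including $U_p$, on $S_k(\Gamma_0(p))$. For a finite flat $\Z_p$-algebra $A$ with normalisation $\widetilde A$, let $\iota(A)$ be the length of the $\Z_p$-module $\widetilde A/A$, with $\iota(A)=\infty$ if $A$ is not reduced. The number $\iota(\T)$ measures the congruences between eigenforms modulo powers of $p$. On the basis of computations, Calegari and Stein conjectured \cite[Conjecture 1]{CS} that $\iota(\T)$ equals
\begin{equation}\label{eq:c}
c(p,k):=\Big\lfloor\frac p{12}\Big\rfloor\binom m2+2\delta_4\binom{\lceil m/2\rceil}2+3\delta_3\binom{\lceil m/3\rceil}2 ,
\end{equation}
where $\delta_n=1$ if $p\equiv-1 \bmod n$ and $\delta_n=0$ otherwise.

They proposed an explanation in two parts, in terms of the Atkin--Lehner involution $w$.
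\begin{itemize}
\item The quotients $\T^+$ and $\T^-$ of $\T$ acting on the newforms of a given sign should be integrally closed when $k<p-1$ (\cite[Conjecture 3]{CS}).
\item The congruences between forms of opposite signs should be governed by $\theta=q\,d/dq$. This operator should reverse the sign between weights $2$ and $4$ (\cite[Conjecture 4]{CS}). It should also give a four-term exact sequence in weight $4$ (\cite[Conjecture 5]{CS}, which they call their main conjecture) and in weights $4<k<p-1$ (\cite[Conjecture 6]{CS}).
\end{itemize}
Conjecture 4 was proved by Ahlgren and Barcau \cite{AB}. Variants of it have been studied in level $Np$ by Barcau and Pa\c sol \cite{BP}, and for Drinfeld modular forms by Dalal and Kumar \cite{DK}. To our knowledge, the other conjectures have remained open. For fixed $p$ and large $k$, where \eqref{eq:c} is not expected to apply, Calegari and Emerton \cite{CE} proved that the index grows, and Conti and Gr\"af \cite{CG} observed numerically deep congruences between newforms of opposite signs.

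\subsection{Statement of the results}
We prove Conjecture 5 and the exact sequence of Conjecture 6, and we disprove Conjectures 1 and 3. The first theorem identifies the quantity that \eqref{eq:c} computes.

\begin{theo}\label{thm:A}
Let $p\ge5$ and $2\le k\le p+1$.
\begin{enumerate}
\item There is an isomorphism of $\Z_p$-modules
\[
(\T^+\times\T^-)/\T^{\new}\cong\bigoplus_{i=1}^{m-1}(\Z/p^i)^{h_i},
\]
and this module has length $c(p,k)$.
\item We have
\[
\iota(\T)\ \ge\ c(p,k)+\iota(\T^+)+\iota(\T^-)+2\,\iota(\T_1),
\]
with equality if and only if $T_p$ is invertible in $\T_1$.
\end{enumerate}
\end{theo}

The objects in this statement are as follows.
\begin{itemize}
\item $\T^{\new}$ and $\T^\pm$ are the quotients of $\T$ acting faithfully on the new subspace and on its eigenspaces $w=\pm1$.
\item $\T_1$ is the Hecke $\Z_p$-algebra of $S_k(\mathrm{SL}_2(\Z))$. Thus equality in (2) means that all cuspidal eigenforms of level one and weight $k$ are ordinary at all places above $p$.
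\item $h_i=\lfloor p/12\rfloor+\delta_4\mathbf 1_{2\mid i}+\delta_3\mathbf 1_{3\mid i}$.
\end{itemize}

For $k\ge4$, let $L_k$ be the lattice of forms in $S_k(\Gamma_0(p),\Q_p)^{\new}$ whose $q$-expansion is integral. For $k=2$, let $L_2$ be the same lattice in $M_2(\Gamma_0(p),\Q_p)$, so that the Eisenstein series is included. Let $L_k^\pm$ be the eigenspaces of $w$, and $\bar L_k^\pm\subset\F_p[[q]]$ their reductions.

\begin{theo}\label{thm:B}
Let $p\ge5$ and $4\le k\le p+1$. There is a Hecke-equivariant exact sequence
\[
0\to\theta\bar L_{k-2}^+\to\bar L_k^-\to\bar L_k^+\to\theta\bar L_{k-2}^-\to0,
\]
in which the first map is an inclusion of $q$-expansions and the middle map has rank $h_{m-1}$.

If $k=4$, no equivariant map $\bar L_4^-\to\bar L_4^+$ has larger rank, and a residual eigenform of weight $4$ occurs for both signs if and only if it does not come from weight $2$ by $\theta$.
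\end{theo}

Conjecture 6 also contains a recurrence in $k$ for the index. It is the recurrence satisfied by $c(p,k)$, so it holds for the length of the module in Theorem \ref{thm:A}(1).

The cusp form of level one and weight $16$ is not ordinary at $59$, and $\Delta$ is not ordinary at $2411$ (cf.\ \cite{Go}). By Theorem \ref{thm:A}(2), Conjecture 1 therefore fails for $(p,k)=(59,16)$ and $(2411,12)$. The first pair is the one that Buzzard and Calegari \cite{BC} used against the Gouv\^ea--Mazur conjecture. This failure is caused by oldforms, so one might hope to repair the conjecture by passing to $\T^{\new}$. By Theorem \ref{thm:A}(1), the repaired statement is equivalent to the normality of $\T^\pm$. It is also false.

\begin{theo}\label{thm:C}
For $p=67$ and $k=54$, neither $\T^+$ nor $\T^-$ is integrally closed. In particular Conjecture 3 of \cite{CS} is false, and $\iota(\T^{\new})\ge c(67,54)+2$.
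\end{theo}

We do not settle the case $k=2$ of Conjecture 1, nor its consequence for modular degrees \cite[Conjecture 2]{CS}.

\subsection{Notation}
On $q$-expansions we write $U(\sum a_nq^n)=\sum a_{pn}q^n$ and $V(\sum a_nq^n)=\sum a_nq^{pn}$. We denote by $v(f)$ the least $p$-adic valuation of a coefficient of $f$. We put
\[
\kappa_r:=k+r(p-1).
\]

\subsubsection{Level $p$}
In weight $\kappa$ we set $(wf)(z)=p^{-\kappa/2}z^{-\kappa}f(-1/pz)$. The operator $w$ is a multiplicative involution. It equals $p^{\kappa/2}V$ on forms of level one, and $U=-p^{m-1}w$ on $L_k$.

Let $X$ be a Hecke-stable subspace of $S_k(\Gamma_0(p),\Q_p)$. The pairing $(t,f)\mapsto a_1(tf)$ identifies the Hecke $\Z_p$-algebra of $X$ with the dual of the lattice of integral forms in $X$.

\subsubsection{Level one, modulo $p$}\label{sss:modp}
Let $\bar S_\kappa\subset\bar M_\kappa\subset\F_p[[q]]$ be the reductions of the cusp forms and modular forms of level one and even weight $\kappa$. We have $\bar M_{\kappa-p+1}\subset\bar M_\kappa$, and we put
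\[
d(\kappa):=\dim\bar S_\kappa,\qquad W_\kappa:=\bar S_\kappa/\bar S_{\kappa-p+1},\qquad K_r:=\ker(U\mid\bar S_{\kappa_r}).
\]
For $f\neq0$, let $\fil f$ be the least $\kappa$ with $f\in\bar M_\kappa$. We use the following standard facts (cf.\ \cite[\S2]{Se1}):
\begin{gather*}
\theta\bar M_\kappa\subset\bar S_{\kappa+p+1},\qquad \fil\theta f=\fil f+p+1\ \text{ if }p\nmid\fil f,\qquad \fil f^p=p\fil f,\\
Vf=f^p,\qquad U\theta=0,\qquad U(f^pg)=f\,Ug,\qquad U\bar S_\kappa\subset\bar S_\kappa .
\end{gather*}
Let $\mathbb H$ be the polynomial ring over $\F_p$ in the $T_\ell$, for primes $\ell\ne p$. A subspace of $\bar S_\kappa$ stable under $\mathbb H$ and $U$ is dual to its Hecke algebra. If it is killed by $U$, each of its non-zero localisations at maximal ideals of $\mathbb H$ therefore has a simple socle.

\subsection{Plan of the article}
\begin{itemize}
\item In Section \ref{sec:A} we determine the relative position of the lattices $L_k$ and $wL_k$ in terms of forms of level one (Proposition \ref{prop:main}), and we deduce Theorem \ref{thm:A}.
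\item In Section \ref{sec:B} we prove Theorem \ref{thm:B}, one maximal ideal at a time. The non-ordinary ideals need a separate argument (\S\ref{ss:nonord}).
\item In Section \ref{sec:C}, which is independent of the other two, we prove that $\T^\pm$ are not normal for $(p,k)=(67,54)$. We exhibit an approximate eigenvector of $T_2$ among the forms on a definite quaternion algebra.
\end{itemize}

\section{Congruences between the two signs}\label{sec:A}

For $k=2$ we have $w=-U\in\T$ and $\T_1=0$, so Theorem \ref{thm:A} is immediate. From now on $k\ge4$. Write $L=L_k$, put
\[
F^i:=\{f\in L\mid v(wf)\ge i\}=L\cap p^iwL ,
\]
and let $\bar F^i$ be the image of $F^i$ in $\F_p[[q]]$. Theorem \ref{thm:A} will follow from the next statement.

\begin{prop}\label{prop:main}
For $1\le r\le k-2$ we have $\bar F^{m-r}=K_r$ and $U\bar S_{\kappa_r}=\bar S_k$.
\end{prop}

\begin{rema}
The ingredients are known. Lemma \ref{lem:serre} is Serre's trace argument \cite[\S3]{Se1}; see also \cite[\S2.3]{Ru}. Lemma \ref{lem:U} is a cuspidal version of a special case of a theorem of Dewar \cite{De}, and we include a proof. The case $r=m$ of Lemma \ref{lem:dim}(2) appears in \cite[\S4]{CS}. The new point is that the upper bounds which they give for $\bar F^i$ and $\bar F^{1-i}$ add up exactly to the rank of $L$.
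\end{rema}

\subsection{Forms of level one}

\begin{lemm}\label{lem:dim}
\begin{enumerate}
\item Let $\kappa\ge p+3$ and $\kappa\equiv2i\bmod(p+1)$. Then $\dim W_\kappa=h_i$. If moreover $p\nmid\kappa$, then $\theta\colon W_\kappa\to W_{\kappa+p+1}$ is bijective.
\item If $r,r'\ge0$ and $r+r'=k-1$, then $d(\kappa_r)+d(\kappa_{r'})=\dim S_k(\Gamma_0(p))$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $e_2(\kappa)=\frac14(-1)^{\kappa/2}$, and $e_3(\kappa)=\frac13,0,-\frac13$ for $\kappa\equiv0,1,2\bmod3$ respectively. In weights at least $4$ the dimension formulas are
\begin{align*}
d(\kappa)&=\tfrac{\kappa-1}{12}+e_2(\kappa)+e_3(\kappa)-\tfrac12,\\
\dim S_k(\Gamma_0(p))&=\tfrac{(k-1)(p+1)}{12}+2(1-\delta_4)e_2(k)+2(1-\delta_3)e_3(k)-1.
\end{align*}
They give
\[
d(\kappa)-d(\kappa-p+1)=\tfrac{p-1}{12}+\delta_4\big(\mathbf 1_{2\mid i}-\tfrac12\big)+\delta_3\big(\mathbf 1_{3\mid i}-\tfrac13\big)=h_i .
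\]
If $p\nmid\kappa$, the map $\theta$ in (1) is injective by \S\ref{sss:modp}, and its source and target have the same dimension.

For (2), note that $\kappa_r+\kappa_{r'}=(k-1)(p+1)+2$. If $\delta_4=0$, then $e_2(\kappa_r)=e_2(\kappa_{r'})=e_2(k)$. If $\delta_4=1$, then $\kappa_r+\kappa_{r'}\equiv2\bmod4$, so $e_2(\kappa_r)+e_2(\kappa_{r'})=0$. The same argument modulo $3$ applies to $e_3$.
\end{proof}

\begin{lemm}\label{lem:serre}
Let $f\in M_\kappa(\Gamma_0(p),\Q_p)$ and let $r\ge0$ be an integer. If $v(f)\ge0$ and $v(wf)\ge\kappa/2-r$, then $\bar f\in\bar M_{\kappa+r(p-1)}$.
\end{lemm}

\begin{proof}
Put $g=E_{p-1}-p^{p-1}VE_{p-1}$. Then $g\equiv1\bmod p$, and $wg=p^{(p-1)/2}(VE_{p-1}-E_{p-1})$ has valuation at least $(p+1)/2$. By \cite[\S3.2]{Se1}, the trace of $fg^r$ to level one is
\[
fg^r+p^{1-\kappa/2-r(p-1)/2}\,U\big(wf\cdot(wg)^r\big).
\]
The second term has valuation at least $1$, so the trace reduces to $\bar f$.
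\end{proof}

\begin{lemm}\label{lem:U}
We have $U\bar S_{\kappa_1}\supset\bar S_k$.
\end{lemm}

\begin{proof}
We may assume $k\ge12$. For $h\in1+q\F_p[[q]]$ the series $\theta h/h$ is fixed by $U$. Indeed $h$ is a convergent product of factors $1-cq^n$ with $c\in\F_p$, and for such a factor the claim follows from $c^p=c$. For $h=E_4^3/E_6^2$, Ramanujan's identities give $\theta h/h=1728\Delta/(E_4E_6)$.

An element of $\bar S_k$ has the form $g\Delta$ with $g\in\bar M_{k-12}$. It is therefore the image under $U$ of
\[
(gE_4E_6)^p\,\frac{\Delta}{E_4E_6}\in\bar S_{p(k-2)+2}=\bar S_{\kappa_{k-2}} .
\]
Now let $2\le r\le k-2$. The weight $\kappa_r-p-1$ is at least $p+3$. It is congruent modulo $p$ to $k-r-1\in[1,k-3]$, so it is prime to $p$. Lemma \ref{lem:dim}(1) gives $\bar S_{\kappa_r}=\bar S_{\kappa_{r-1}}+\theta\bar S_{\kappa_r-p-1}$. Hence $U\bar S_{\kappa_r}=U\bar S_{\kappa_{r-1}}$, and we descend to $r=1$.
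\end{proof}

\subsection{The relative position of $L$ and $wL$}
Choose a basis $(f_a)$ of $L$ and integers $n_a$ such that $(p^{-n_a}f_a)$ is a basis of $wL$. Then
\begin{equation}\label{eq:div}
\dim\bar F^i=\#\{a\mid n_a\ge i\},\qquad L/F^0\cong\bigoplus_{n_a<0}\Z/p^{-n_a}.
\end{equation}
Since $w$ exchanges the two lattices, the multiset of the $n_a$ is stable under $n\mapsto-n$. Since $p^{m-1}wL=UL\subset L$, we have $|n_a|\le m-1$.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $1\le r\le k-2$ and $f\in F^{m-r}$. Lemma \ref{lem:serre} gives $\bar f\in\bar S_{\kappa_r}$. Moreover $v(Uf)=m-1+v(wf)\ge k-1-r\ge1$. Hence $\bar F^{m-r}\subset K_r$, and Lemma \ref{lem:U} gives
\begin{equation}\label{eq:ineq}
\dim\bar F^{m-r}\le\dim K_r\le d(\kappa_r)-d(k).
\end{equation}
Add these inequalities for $r$ and for $r'=k-1-r$. We have $(m-r)+(m-r')=1$, so the symmetry of the $n_a$ shows that the left-hand sides add up to the rank of $L$. By Lemma \ref{lem:dim}(2), the right-hand sides add up to $\dim S_k(\Gamma_0(p))-2d(k)$, which is also the rank of $L$. So both inequalities in \eqref{eq:ineq} are equalities, and these are the two assertions.
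\end{proof}

\subsection{End of the proof of Theorem \ref{thm:A}}
As $p$ is odd, $L_k^+\oplus L_k^-=L\cap wL=F^0$. By duality, $(\T^+\times\T^-)/\T^{\new}$ is the Pontryagin dual of $L/F^0$. Let $1\le i\le m-1$. By Proposition \ref{prop:main} and the vanishing of $\bar F^m$, the number of $a$ with $n_a=i$ is
\[
\dim\bar F^i-\dim\bar F^{i+1}=\dim W_{\kappa_{m-i}}=h_i ,
\]
because $\kappa_{m-i}=2i+(m-i)(p+1)$. The isomorphism in (1) follows from \eqref{eq:div} and the symmetry of the $n_a$. Its length $\sum_{i<m}ih_i$ is $c(p,k)$, since the positive multiples of $n$ smaller than $m$ have sum $n\binom{\lceil m/n\rceil}2$.

For (2), let $\T^{\old}$ be the Hecke algebra of the old subspace and $L^{\old}$ its lattice of integral forms. Let $\gamma$ be the length of $(\T^{\old}\times\T^{\new})/\T$. By (1),
\begin{equation}\label{eq:sum}
\iota(\T)=c(p,k)+\iota(\T^+)+\iota(\T^-)+\iota(\T^{\old})+\gamma ,
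\end{equation}
and by duality $\gamma=0$ if and only if $\bar L^{\old}\cap\bar L=0$.

A non-zero $g\in\bar S_k$ has filtration $k$, so $Vg$ has filtration $pk=\kappa_k$. On the other hand $\bar S_k$ and $\bar L=\bar F^{1-m}$ lie in $\bar S_{\kappa_{k-1}}$, the latter by Lemma \ref{lem:serre}. It follows that
\[
L^{\old}=S_k(\mathrm{SL}_2(\Z),\Z_p)\oplus VS_k(\mathrm{SL}_2(\Z),\Z_p),\qquad \bar L^{\old}\cap\bar L=\bar S_k\cap\bar L .
\]
The ring $R=\T_1[X]/(X^2-T_pX+p^{k-1})$ acts on $L^{\old}$, with $\T_1$ acting diagonally and $X$ acting as $U$. The formula
\[
a_1\big((t+t'U)(f+Vg)\big)=a_1\big((t+t'T_p)f\big)+a_1(t'g)
\]
shows that $R$ injects into the dual of $L^{\old}$. Its subring $\T^{\old}$ already maps onto this dual, so $\T^{\old}=R$. Therefore
\[
\iota(\T^{\old})=2\iota(\T_1)+\iota(R'),\qquad R':=\widetilde\T_1[X]/(X^2-T_pX+p^{k-1}).
\]

Suppose that $T_p$ is invertible. Then $R'\cong\widetilde\T_1\times\widetilde\T_1$ by Hensel's lemma, so $\iota(R')=0$. Moreover $U$ is injective on $\bar S_k$ and $U^2=0$ on $\bar L$, so $\gamma=0$.

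Suppose that $T_p$ is not invertible in some factor of $\widetilde\T_1$, with uniformiser $\pi$. Then $X^2-T_pX+p^{k-1}\in(\pi,X)^2$, so $R'$ is not regular and $\iota(R')>0$. In both cases \eqref{eq:sum} gives the result.\qed

\section{The exact sequences}\label{sec:B}

In this section we prove Theorem \ref{thm:B}. We first record that
\begin{equation}\label{eq:pm}
\bar L_k^++\bar L_k^-=K_m,\qquad \bar L_k^+\cap\bar L_k^-=K_{m-1}\supset K_1 .
\end{equation}
By Proposition \ref{prop:main}, it suffices to identify the sum with $\bar F^0$, which we have done, and the intersection with $\bar F^1$. If $f\in F^1$, then $f\pm wf\in L_k^\pm$ both reduce to $\bar f$. Conversely, if $f^\pm\in L_k^\pm$ are congruent, then $f^++f^-\in F^1$.

\subsection{The operator $\theta$ reverses the sign}
For $k=4$ the following lemma is essentially the theorem of Ahlgren and Barcau \cite{AB}.

\begin{lemm}\label{lem:sign}
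For $\eps=\pm$ we have $\theta\bar L_{k-2}^{\eps}\subset\bar L_k^{-\eps}$.
\end{lemm}

\begin{proof}
Let $f\in L_{k-2}^\eps$, and put
\[
f_1=\theta f-\tfrac{k-2}{24}(E_2+pVE_2)f,\qquad f_2=\tfrac{k-2}{24}(E_2-pVE_2)f .
\]
The series $E_2+pVE_2$ is the logarithmic derivative of the $w$-invariant form $\Delta\cdot V\Delta$. Up to a constant, $f_1$ is thus the first Rankin--Cohen bracket of $f$ with this form, divided by this form. So $f_1$ is a modular form of weight $k$, level $p$ and sign $\eps$. The form $E_2-pVE_2$ has sign $-$, so $f_2$ has sign $-\eps$. We have $\theta\bar f=\bar f_1+\bar f_2$.

By Lemma \ref{lem:serre}, $\bar f\in\bar M_\kappa$ with $\kappa=(m-1)(p+1)$. As $\kappa/12\equiv(k-2)/24\bmod p$, the series $\bar f_1$ is the Serre derivative of $\bar f$ in weight $\kappa$. Hence $\bar f_1\in\bar M_{\kappa+2}=\bar M_{\kappa_{m-1}}$.

Also $\theta\bar f\in K_m$, so \eqref{eq:pm} gives $\theta\bar f=\bar g_1+\bar g_2$ with $g_1\in L_k^\eps$ and $g_2\in L_k^{-\eps}$. The forms $g_1-f_1$ and $f_2-g_2$ are congruent and have opposite signs. Their sum $h$ therefore satisfies $v(wh)\ge1$, and Lemma \ref{lem:serre} gives $2(\bar g_1-\bar f_1)=\bar h\in\bar M_{\kappa_{m-1}}$. Thus $\bar g_1\in\bar S_{\kappa_{m-1}}$. Since $U\bar g_1=0$, we get $\bar g_1\in K_{m-1}\subset\bar L_k^{-\eps}$.
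\end{proof}

We now introduce three spaces attached to the weight $k-2$:
\[
Y:=\bar S_{(m-1)(p+1)}\quad(Y:=\bar M_{p+1}\text{ if }k=4),\qquad Y^0:=\bar L_{k-2}^++\bar L_{k-2}^-,\qquad Z:=\bar S_{k-2}.
\]
We let $T_\ell\in\mathbb H$ act on them as $\ell T_\ell$, which makes $\theta$ equivariant. If $k\ge6$, Proposition \ref{prop:main} and \eqref{eq:pm} in weight $k-2$ give an exact sequence
\begin{equation}\label{eq:Y}
0\to Y^0\to Y\xrightarrow{\ U\ }Z\to0 .
\end{equation}
If $k=4$, then $Z=0$ and $Y=Y^0=\bar L_2^+\oplus\bar L_2^-$. Indeed $w=-U$ preserves $L_2$, Lemma \ref{lem:serre} gives $\bar L_2\subset Y$, and both spaces have dimension $h_0$.

A non-zero element of $Y$ has filtration $k-2+r(p-1)$ with $0\le r\le m-1$, and this is prime to $p$. So $\theta$ is injective on $Y$ and raises filtrations by exactly $p+1$. By Lemma \ref{lem:dim}(1), it induces an isomorphism $Y/Z\cong\bar S_{\kappa_m}/\bar S_{\kappa_1}$. Consequently
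\begin{equation}\label{eq:K}
K_m=K_1+\theta Y,\qquad K_1\cap\theta Y=\theta Z .
\end{equation}

It suffices to construct the sequence of Theorem \ref{thm:B} after localising at each maximal ideal $\fm$ of $\mathbb H$. The image of the middle map will always be $K_{1,\fm}$. This gives its rank, as $\dim K_1=h_{m-1}$.

\subsection{The ordinary case}\label{ss:ord}
Suppose that $U$ is bijective on $Z_\fm$; this includes the case $Z_\fm=0$. Then $Y_\fm=Y^0_\fm\oplus Z_\fm$, and \eqref{eq:K} gives $K_{m,\fm}=K_{1,\fm}\oplus\theta Y^0_\fm$. We claim that
\begin{equation}\label{eq:split}
\bar L^\eps_{k,\fm}=K_{1,\fm}\oplus\theta\bar L^{-\eps}_{k-2,\fm}.
\end{equation}
The inclusion $\supset$ follows from \eqref{eq:pm} and Lemma \ref{lem:sign}. Conversely, write an element of the left-hand side as $g+\theta f^{-\eps}+\theta f^{\eps}$, with $g\in K_{1,\fm}$ and $f^\pm\in\bar L^\pm_{k-2,\fm}$. Then $\theta f^\eps\in\bar L_k^+\cap\bar L_k^-=K_{m-1}$. Hence $f^\eps\in\bar M_{k-2+(m-2)(p-1)}$. If $k=4$, this means $f^\eps=0$. If $k\ge6$, then $Uf^\eps=0$, and \eqref{eq:pm} in weight $k-2$ gives $f^\eps\in\bar L_{k-2}^{-\eps}$. This proves \eqref{eq:split}.

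The composite $\bar L^-_{k,\fm}\twoheadrightarrow K_{1,\fm}\hookrightarrow\bar L^+_{k,\fm}$ now has the required kernel and cokernel.

\subsection{The non-ordinary case}\label{ss:nonord}
Suppose that $U$ is not bijective on $Z_\fm$. Then $k\ge14$. We use two classical results. Write $X(a)$ for the $\mathbb H$-module $X$ with the action of $T_\ell$ multiplied by $\ell^a$.
\begin{itemize}
\item Let $\kappa\ge p+3$ be even, and write $\kappa=n+a(p+1)$ with $2\le n\le p+1$. Restriction to the supersingular locus and Serre duality give an exact sequence of $\mathbb H$-modules \cite[\S7]{Ed}
\[
0\to\bar S_n(a)\to W_\kappa\to\bar M_{p+1-n}^\vee(a+n-1).
\]
We write $W'_\kappa$ for the submodule $\bar S_n(a)$, and $W''_\kappa=W_\kappa/W'_\kappa$.
\item By theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Ed}, the Galois representation of an eigenform in $\bar M_n\otimes\overline\F_p$, with $n\le p+1$, is irreducible at $p$ if and only if the form is cuspidal and killed by $U$. Inertia then acts by $\omega_2^{n-1}\oplus\omega_2^{p(n-1)}$, where $\omega_2$ is a fundamental character of level $2$.
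\end{itemize}
Say that a maximal ideal has \emph{type} $b\in\Z/(p^2-1)$ if its representation is irreducible at $p$, with inertia acting by $\omega_2^b\oplus\omega_2^{pb}$. The type is well defined up to $b\mapsto pb$, and twisting by $(a)$ adds $a(p+1)$ to it. So an ideal which is irreducible at $p$ has type $\kappa-1$ if it occurs in $W'_\kappa$, and type $\kappa-p$ if it occurs in $W''_\kappa$.

\begin{lemm}\label{lem:types}
We have $W_{\kappa_r,\fm}=0$ for $3\le r\le m$, and $W_{\kappa_1,\fm}\cong Z_\fm$. The socle of $W_{\kappa_2,\fm}$ has length at most one.
\end{lemm}

\begin{proof}
The ideal $\fm$ has type $b=k-3+(p+1)=\kappa_1-1$, and $pb\equiv b+(k-3)(p-1)$. So $b+e(p-1)$ is a type of $\fm$ exactly when $e\equiv0$ or $e\equiv k-3$ modulo $p+1$. In the range $-1\le e\le m-1$ this forces $e=0$.

The module $W'_{\kappa_r}$ corresponds to $e=r-1$, and $W''_{\kappa_r}$ corresponds to $e=r-2$. This proves the first two assertions.

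The operator $V$ embeds $W_{\kappa_2}$ in $W_{p\kappa_2}$, equivariantly. The type $p(\kappa_2-1)$ of $W''_{p\kappa_2}$ corresponds to $e=1$. Hence $W_{\kappa_2,\fm}$ embeds in $W'_{p\kappa_2}$, which is a twist of $\bar S_n$ for some even $n\le p+1$. Finally $\theta$ embeds $\bar S_n(1)$ in the kernel of $U$, and we conclude by \S\ref{sss:modp}.
\end{proof}

The first assertion of the lemma gives $K_{m,\fm}=K_{2,\fm}$ and $Y_\fm\subset\bar S_{k-2+(p-1)}$. By \eqref{eq:pm} in weights $k$ and $k-2$, we obtain
\[
\bar L^+_{k,\fm}=\bar L^-_{k,\fm}=K_{m,\fm},\qquad \bar L^+_{k-2,\fm}=\bar L^-_{k-2,\fm}=Y^0_\fm .
\]
Since $U$ maps $\bar S_{\kappa_1}$ onto $\bar S_k$, we have $\dim K_{1,\fm}=\dim W_{\kappa_1,\fm}=\dim Z_\fm$. Then \eqref{eq:K} gives $K_{1,\fm}=\theta Z_\fm$ and $K_{m,\fm}=\theta Y_\fm$.

We take as middle map $\theta y\mapsto\theta Uy$, for $y\in Y_\fm$. By \eqref{eq:Y}, its kernel is $\theta Y^0_\fm$, its image is $K_{1,\fm}$, and its cokernel is $(Y/UY)_\fm\cong W_{\kappa_2,\fm}$. It remains to identify this cokernel with $Y^0_\fm$.

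Let $A$ be the algebra generated by $\mathbb H$ and $U$ on $Y$. Then $Y$ is dual to $A$, so $Y^0_\fm$ is dual to the local ring $(A/UA)_\fm$. It is therefore the injective hull of the residue field of this ring. The module $(Y/UY)_\fm$ over the same ring has a simple socle by Lemma \ref{lem:types}, so it embeds in $Y^0_\fm$. These two modules are the cokernel and the kernel of $U$ on $Y_\fm$, so they have the same dimension. Hence they are isomorphic.

\subsection{End of the proof of Theorem \ref{thm:B}}
It remains to prove the assertions specific to $k=4$. Here $Z=0$, so \S\ref{ss:ord} applies to every $\fm$ and gives
\[
K_2=K_1\oplus\theta\bar L_2^+\oplus\theta\bar L_2^- .
\]
Each non-zero localisation of $K_2$ has a simple socle. The three summands therefore have disjoint supports, and both assertions follow from \eqref{eq:split}.\qed

\section{Failure of normality}\label{sec:C}

In this section $p=67$, $k=54$ and $J=(k-2)/2=26$. A bar now denotes conjugation in the unramified quadratic extension $E=\Q_p(\bi)$, where $\bi^2=-1$. We show that $\T^\pm$ are not integrally closed. The last assertion of Theorem \ref{thm:C} then follows from Theorem \ref{thm:A}(1).

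\begin{rema}
The following explains the choice of $(p,k)$ and is not used in the proof. The Hecke field of level one and weight $32$ is $\Q(\sqrt{67\cdot273067})$, so $T_2$ has a Jordan block modulo $67$. A twist of this block appears in Serre's spaces of quaternionic forms modulo $p$ \cite{Se2}, which are the graded pieces of the filtration used below. The obstruction to lifting its eigenvector modulo $p^2$ is an affine function of $J(J+1)$, and it vanishes at $J=26$.
\end{rema}

\subsection{Quaternionic forms}

\subsubsection{The coefficients}
Let $B=\Q\langle\bi,\bj\rangle$, with $\bi^2=-1$, $\bj^2=-p$ and $\bi\bj=-\bj\bi$. It is ramified exactly at $p$ and $\infty$. The elements $1$, $\bi$, $\frac{1+\bj}2$, $\frac{\bi+\bi\bj}2$ span a maximal order $\cO$. We embed $B_p$ in $M_2(E)$ by
\[
\alpha+\beta\bj\mapsto\begin{pmatrix}\alpha&\beta\\-p\bar\beta&\bar\alpha\end{pmatrix}\qquad(\alpha,\beta\in E).
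\]
Let $\chi$ be one of the two characters of $B_p^\times/\Q_p^\times\cO_p^\times\cong\Z/2$. We realise $\mathrm{Sym}^{2J}\otimes\det^{-J}\otimes\chi$ on the Laurent polynomials $\sum_{|n|\le J}c_nz^n$ over $E$, by
\[
g\cdot z^n=\chi(g)\,\frac{(az+c)^{J+n}(bz+d)^{J-n}}{(z\det g)^J}\qquad\text{for }g=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
Thus $\bj\cdot z^n=\pm p^nz^{-n}$. For $g=\alpha+\beta\bj\in\cO_p^\times$, put $t=\alpha/\bar\alpha$ and $u=\beta/\bar\alpha$. Then
\begin{equation}\label{eq:act}
g\cdot z^n=t^nz^n\,(1-p\bar u/z)^{J+n}(1+uz)^{J-n}(1+pu\bar u)^{-J}.
\end{equation}
The entrywise conjugate of the matrix of $g\in B_p^\times$ is the matrix of $\bj g\bj^{-1}$. So $\sigma(P):=\bj\cdot\bar P$ is a semilinear involution commuting with $B_p^\times$. Its fixed points form a $\Q_p$-structure $\cP$, on which $\bj$ acts by conjugating the coefficients. For $n>0$ and $c\in E$ we put
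\[
\langle c\rangle_n:=(1+\sigma)(cz^n)\in\cP,\qquad\text{so that}\qquad\bj\langle c\rangle_n=\langle\bar c\rangle_n .
\]

The valuation $\nu(\sum c_nz^n)=\min_n(v(c_n)+n/2)$ is preserved by $\sigma$ and by $B_p^\times$. For $s\in\frac12\Z$, let $\cP_s\subset\cP$ be the lattice where $\nu\ge s$. Then $p\cP_s=\cP_{s+1}$. By \eqref{eq:act}, $\cP_s/\cP_{s+1/2}$ is the direct sum, as a $B_p^\times$-module, of its parts supported on $z^{\pm n}$. We call $n\ge0$ the \emph{degree} of such a summand.

\subsubsection{The forms}
For a $\Z_p[B_p^\times/\Q_p^\times]$-module $N$, let $\cA(N)$ be the module of $B^\times$-equivariant maps
\[
(B\otimes\mathbb A_f^p)^\times\Big/\prod_{\ell\ne p}\cO_\ell^\times\longrightarrow N .
\]
The functor $\cA$ is exact, because the stabilisers in $B^\times/\Q^\times$ are finite of order prime to $p$. For $\ell\ne p$, let $\tau_\ell$ be the sum over the $\ell+1$ neighbours in the tree at $\ell$.

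By the theorem of Eichler and Jacquet--Langlands \cite{Ei,JL}, $\cA(\cP)$ is isomorphic as a Hecke module to an eigenspace $w=\eps$ of $S_k(\Gamma_0(p),\Q_p)^{\new}$, with $T_\ell=\ell^J\tau_\ell$. The two choices of $\chi$ give the two signs, and nothing below depends on $\chi$. Thus $\cA(\cP)$ is free of rank one over $\T^\eps[1/p]$. The $M_s:=\cA(\cP_s)$ are $\T^\eps$-stable lattices in it, and each $M_s/M_{s+1/2}$ is a direct sum of $\T^\eps$-modules indexed by the degree.

\begin{lemm}\label{lem:crit}
Suppose that there are $\tau\in\T^\eps$ and $\varphi,\psi\in M_9$ such that
\begin{enumerate}
\item the class of $\varphi$ in $M_9/M_{19/2}$ is non-zero, has degree $18$, and equals the class of $\tau\psi$;
\item $\tau\varphi\in M_{10}$, and its class in $M_{10}/M_{21/2}$ has no component of degree $18$.
\end{enumerate}
Then $\T^\eps$ is not integrally closed.
\end{lemm}

\begin{proof}
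Otherwise $\T^\eps$ is a product of discrete valuation rings. Choose a factor $R$, with idempotent $e$ and uniformiser $\pi$, such that $e\varphi\notin M_{19/2}$. Identify $eM_9$ with $R$. Write $eM_{19/2}=\pi^rR$ and $pR=\pi^{r'}R$. Then $r\le r'$, since $pM_9\subset M_{19/2}$.

The module $e(M_9/M_{19/2})=R/\pi^r$ is indecomposable, so it is concentrated in one degree. By (1) this degree is $18$. Multiplying by $p$, we see that $e(M_{10}/M_{21/2})$ is also concentrated in degree $18$. So (2) gives $e\tau\varphi\in eM_{21/2}=\pi^{r+r'}R$.

On the other hand, (1) gives $\mathrm{ord}_\pi(e\tau)\le\mathrm{ord}_\pi(e\varphi)<r$. Hence $\mathrm{ord}_\pi(e\tau\varphi)<2r\le r+r'$, a contradiction.
\end{proof}

\subsection{The operator $T_2$}
Let $\Gamma=\cO[1/2p]^\times/\Z[1/2p]^\times$. By strong approximation, $\cA(N)$ is the module of $\Gamma$-equivariant $N$-valued functions on the vertices of the tree at $2$. Put
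\[
\alpha_1=-6+5\bi,\quad\alpha_2=2+21\bi,\quad\alpha_3=18-11\bi,\qquad \mu_e:=(\alpha_e-\bi\bj)\,\bj=67\bi+\alpha_e\bj .
\]
The reduced norms of $\mu_1,\mu_2,\mu_3$ are $2^7p$, $2^9p$, $2^9p$, so these elements lie in $\Gamma$.

\begin{lemm}\label{lem:graph}
The module $\cA(N)$ is identified with the module of quadruples $(\varphi_1,\dots,\varphi_4)\in N^4$ such that $\varphi_1$ is fixed by $\bi$ and $\bj$, and $\varphi_2$ is fixed by $\bj$. With dots denoting the group action,
\begin{align*}
(\tau_2\varphi)_1&=(1+\bi)\cdot\varphi_1+\varphi_2+\bi\cdot\varphi_2, &
(\tau_2\varphi)_2&=\varphi_1+\varphi_3+\bj\cdot\varphi_3,\\
(\tau_2\varphi)_3&=\varphi_2+\varphi_4+\mu_1\cdot\varphi_3, &
(\tau_2\varphi)_4&=\varphi_3+\mu_2\cdot\varphi_4+\mu_3\cdot\varphi_4 .
\end{align*}
\end{lemm}

\begin{proof}
Since $21^2+71=2^9$, there is $\rho\in\Z_2$ with $\rho^2=-71$ and $\rho\equiv21\bmod2^8$. We identify $\cO_2$ with $M_2(\Z_2)$ by
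\[
\bi\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\bj\mapsto\begin{pmatrix}\rho&2\\2&-\rho\end{pmatrix}.
\]
Modulo $2^7$, the matrices of $\mu_1/2$, $\mu_2/2$, $\mu_3/2$ are
\[
\begin{pmatrix}-68&13\\80&68\end{pmatrix},\qquad
\begin{pmatrix}0&189\\0&0\end{pmatrix},\qquad
\begin{pmatrix}200&-131\\-64&-200\end{pmatrix}.
\]
Let $[x]_d$ be the vertex given by the lattice $\Z_2\binom1x+2^d\Z_2^2$, and put $s_a=[0]_{a-1}$ for $1\le a\le4$. From these matrices and the reduced norms we read off
\[
(1+\bi)s_1=[1]_1,\quad \bj s_3=[2]_2,\quad \mu_1s_3=[4]_3,\quad \mu_2s_4=[0]_4,\quad \mu_3s_4=[8]_4 .
\]
The sets of neighbours of $s_1,s_2,s_3,s_4$ are therefore
\[
\{(1+\bi)s_1,s_2,\bi s_2\},\quad\{s_1,s_3,\bj s_3\},\quad\{s_2,s_4,\mu_1s_3\},\quad\{s_3,\mu_2s_4,\mu_3s_4\}.
\]
In particular every $\Gamma$-orbit of vertices contains some $s_a$. The elements $\bi,\bj$ fix $s_1$, and $\bj$ fixes $s_2$. So the four stabilisers have orders at least $4,2,1,1$.

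Eichler's mass formula \cite[Chapitre V]{Vi} gives mass $(p-1)/12$ for the subgroup $\cO[1/2]^\times/\Z[1/2]^\times$, which has index $2$ in $\Gamma$. The sum of $1/\#\Gamma_s$ over the $\Gamma$-orbits is thus
\[
\tfrac{p-1}{24}=\tfrac{11}4=\tfrac14+\tfrac12+1+1 .
\]
Hence the $s_a$ are pairwise inequivalent, and their stabilisers are exactly those exhibited. We take $\varphi_a=\varphi(s_a)$.
\end{proof}

\subsection{An approximate eigenvector}
For $g=\alpha_e-\bi\bj$, the parameters in \eqref{eq:act} are $t_e=\alpha_e/\bar\alpha_e$ and $u_e=-\bi/\bar\alpha_e$. In the following table the last column is modulo $67^2=4489$, and the others are modulo $67$.
\[
\begin{array}{c|ccccc|c}
e&t_e&t_e^{17}&t_e^{19}&u_e&u_e\bar u_e&t_e^{18}\\\hline
1&-13+10\bi&-\bi&8-2\bi&-12-\bi&11&278+2559\bi\\
2&21+30\bi&\bi&13+10\bi&-26+28\bi&-14&37-984\bi\\
3&-28-17\bi&\bi&-14+26\bi&20-16\bi&-14&-117+1513\bi
\end{array}
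\]
For a triple $\xi=(\xi_1,\xi_2,\xi_3)\in E^3$ and for $c\in E^4$, put
\begin{align*}
[\xi]c&:=\big(0,\ 0,\ \xi_1\bar c_3,\ (\xi_2+\xi_3)\bar c_4\big),\\
A_nc&:=\big(\bi^nc_1+(1+(-1)^n)c_2,\ \ c_1+c_3+\bar c_3,\ \ c_2+c_4,\ \ c_3\big)+[t^n]c .
\end{align*}
Here $t=(t_e)$ and $u=(u_e)$, and triples are multiplied componentwise. Consider the vectors
\begin{align*}
a&=(101,\ -982,\ -612-764\bi,\ 1+2348\bi), & x&=(0,\ 21,\ -16-7\bi,\ 26),\\
b&=(-18,\ -7,\ -30-17\bi,\ -14\bi), & y&=(0,\ -9,\ 26-27\bi,\ 23-20\bi).
\end{align*}

\begin{lemm}\label{lem:num}
We have
\begin{align}
(A_{18}-24)b&\equiv a\not\equiv0&&\bmod p,\label{eq:n1}\\
(A_{19}-24)x+[ut^{18}]a&\equiv0&&\bmod p,\label{eq:n2}\\
(A_{17}-24)y+[\bar ut^{18}]a&\equiv0&&\bmod p,\label{eq:n3}\\
(A_{18}-24)a&\equiv p\big(378[u\bar ut^{18}]a+360[\bar ut^{19}]x+396[ut^{17}]y\big)&&\bmod p^2.\label{eq:n4}
\end{align}
\end{lemm}

\begin{proof}
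We substitute the values in the table. Modulo $67$ we find
\begin{align*}
(A_{18}-24)b\equiv a&\equiv(34,\ 23,\ -9-27\bi,\ 1+3\bi),\\
-(A_{19}-24)x\equiv[ut^{18}]a&\equiv(0,\ 0,\ 18+12\bi,\ -4+9\bi),\\
-(A_{17}-24)y\equiv[\bar ut^{18}]a&\equiv(0,\ 0,\ -20+\bi,\ 30-30\bi),\\
[u\bar ut^{18}]a&\equiv(0,\ 0,\ 40+8\bi,\ 7+21\bi),\\
[\bar ut^{19}]x&\equiv(0,\ 0,\ 7-31\bi,\ 27-19\bi),\\
[ut^{17}]y&\equiv(0,\ 0,\ -15+17\bi,\ -22+24\bi).
\end{align*}
This proves the first three congruences. It also shows that the right-hand side of \eqref{eq:n4} is $67\,(0,0,42+3\bi,36+16\bi)$. Modulo $4489$ we have
\[
[t^{18}]a\equiv(0,\ 0,\ 2574+1962\bi,\ 3048+4320\bi).
\]
Hence $(A_{18}-24)a\equiv(0,0,2814+201\bi,2412+1072\bi)$, which is the same vector.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:C}}
Applying $\langle\cdot\rangle_n$ componentwise, put
\[
\tau=\tau_2-24=2^{-26}T_2-24,\qquad\psi=\langle b\rangle_{18},\qquad\varphi=\langle a\rangle_{18}+8\langle x\rangle_{19}-44p\langle y\rangle_{17}.
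\]
The first two components of $a,b,x,y$ lie in $\Z$, and $x_1=y_1=0$. So $\varphi$ and $\psi$ satisfy the conditions of Lemma \ref{lem:graph}, and they lie in $M_9$.

Modulo $M_{19/2}$ we have $\varphi\equiv\langle a\rangle_{18}$ and $\tau\psi\equiv\langle(A_{18}-24)b\rangle_{18}$. Thus \eqref{eq:n1} gives condition (1) of Lemma \ref{lem:crit}.

For condition (2), we compute modulo the terms with $\nu\ge21/2$ and modulo integral multiples of $z^{20}$ and $p^2z^{16}$. These last terms have $\nu\ge10$ and do not contribute to degree $18$. For $g\in\cO_p^\times$, formula \eqref{eq:act} with $J=26$ gives
\begin{align*}
g\cdot z^{18}&\equiv t^{18}\big((1-378\,pu\bar u)z^{18}+8uz^{19}-44\,p\bar uz^{17}\big),\\
g\cdot z^{19}&\equiv t^{19}\big(z^{19}-45\,p\bar uz^{18}\big),\\
g\cdot pz^{17}&\equiv t^{17}\big(pz^{17}+9\,puz^{18}\big),
\end{align*}
where $378=44\cdot8+26$. The elements $1+\bi$ and $\bi$ have $u=0$, and $t=\bi$ and $t=-1$ respectively. The element $\mu_e$ acts by conjugation followed by $\alpha_e-\bi\bj$. Lemma \ref{lem:graph} now gives
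\begin{align*}
\tau\varphi\equiv{}&8\big\langle(A_{19}-24)x+[ut^{18}]a\big\rangle_{19}-44p\big\langle(A_{17}-24)y+[\bar ut^{18}]a\big\rangle_{17}\\
&+\big\langle(A_{18}-24)a-p\big(378[u\bar ut^{18}]a+360[\bar ut^{19}]x+396[ut^{17}]y\big)\big\rangle_{18}.
\end{align*}
By \eqref{eq:n2}, \eqref{eq:n3} and \eqref{eq:n4}, each of the three terms has $\nu\ge21/2$. So condition (2) holds. Lemma \ref{lem:crit} shows that $\T^\eps$ is not integrally closed, for either sign $\eps$.\qed

\begin{thebibliography}{99}
\bibitem{AB} S. Ahlgren, M. Barcau, \emph{Congruences for modular forms of weights two and four}, J. Number Theory 126 (2007), 193--199.
\bibitem{BP} M. Barcau, V. Pa\c sol, \emph{Mod $p$ congruences for cusp forms of weight four for $\Gamma_0(pN)$}, Int. J. Number Theory 7 (2011), 341--350.
\bibitem{BC} K. Buzzard, F. Calegari, \emph{A counterexample to the Gouv\^ea--Mazur conjecture}, C. R. Math. Acad. Sci. Paris 338 (2004), 751--753.
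\bibitem{CE} F. Calegari, M. Emerton, \emph{The Hecke algebra $T_k$ has large index}, Math. Res. Lett. 11 (2004), 125--137.
\bibitem{CS} F. Calegari, W. Stein, \emph{Conjectures about discriminants of Hecke algebras of prime level}, Algorithmic Number Theory (ANTS VI), Lecture Notes in Comput. Sci. 3076, Springer, 2004, 140--152; arXiv:math/0406243.
\bibitem{CG} A. Conti, P. M. Gr\"af, \emph{$\mathcal L$-invariants and deep congruences between newforms}, arXiv:2602.15211.
\bibitem{DK} T. Dalal, N. Kumar, \emph{On mod $\mathfrak p$ congruences for Drinfeld modular forms of level $\mathfrak{pm}$}, arXiv:2008.01959.
\bibitem{De} M. Dewar, \emph{The image and kernel of Atkin's $U_p$ operator modulo $p$}, Proc. Amer. Math. Soc. 140 (2012), 1931--1938.
\bibitem{Ed} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992), 563--594.
\bibitem{Ei} M. Eichler, \emph{The basis problem for modular forms and the traces of the Hecke operators}, Modular Functions of One Variable I, Lecture Notes in Math. 320, Springer, 1973, 75--151.
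\bibitem{Go} F. Q. Gouv\^ea, \emph{Non-ordinary primes: a story}, Experiment. Math. 6 (1997), 195--205.
\bibitem{JL} H. Jacquet, R. P. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.
\bibitem{Ru} N. Rustom, \emph{Generators and relations of the graded algebra of modular forms}, arXiv:1402.0405.
\bibitem{Se1} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta $p$-adiques}, Modular Functions of One Variable III, Lecture Notes in Math. 350, Springer, 1973, 191--268.
\bibitem{Se2} J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)}, Israel J. Math. 95 (1996), 281--299.
\bibitem{Vi} M.-F. Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.
\end{thebibliography}

\end{document}
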